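\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\GM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\title[Double Riesz potentials on manifolds]{Inequalities with Double Riesz Potentials on Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 45G10; Secondary 31C12, 58J35, 35B53}
\keywords{Choquard inequality; Riesz potentials; volume growth; Liouville theorems}

\begin{abstract}
We find the volume growth that a complete Riemannian manifold must have in order to carry a positive solution of $u\ge I_\alpha\big((I_\beta u^p)u^q\big)$, where $I_\gamma=(-\Delta)^{-\gamma/2}$, $\alpha,\beta,p>0$ and $q\in\R$. Our condition is necessary on every complete manifold, with no assumption on the curvature or on the heat kernel. It is also sufficient under volume doubling and a Gaussian upper bound, in particular when the Ricci curvature is nonnegative. On $\R^N$ and for $q>0$ it reduces to the theorem of Ghergu, Liu, Miyamoto and Moroz. The proof replaces pointwise lower bounds for Riesz kernels by an averaging principle along Brownian paths.
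\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the integral inequality
\begin{equation}\label{eqC}
u\ge I_\alpha\big((I_\beta u^p)u^q\big)\quad\text{a.e.~in}\quad M,
\end{equation}
where $\alpha,\beta,p>0$, $q\in\R$ and $M$ is a complete, connected, noncompact Riemannian manifold without boundary. The Riesz potential of a measurable function $\phi\ge0$ is defined through the minimal heat semigroup $P_t=e^{t\Delta}$ by
$$
I_\gamma\phi:=\frac1{\Gamma(\gamma/2)}\int_0^\infty t^{\gamma/2-1}P_t\phi\,dt\in[0,\infty],\qquad\gamma>0 .
$$
If $M=\R^N$ and $\gamma<N$, this is the convolution with the usual Riesz kernel.

We call $u$ a \emph{positive solution} if $u$ is measurable, $0<u<\infty$ a.e., and \eqref{eqC} holds. The heat kernel is strictly positive, so for $q>0$ this covers all nontrivial nonnegative solutions that are finite a.e. We write $\mu$ for the Riemannian measure, fix $o\in M$, and set $B(r)=B(o,r)$ and $V(r)=\mu(B(r))$.

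Inequality \eqref{eqC} is the integral form of the Choquard inequality $(-\Delta)^{\alpha/2}u\ge(I_\beta u^p)u^q$. In Euclidean space the case $\alpha=2$ was settled by Moroz and Van Schaftingen \cite{MVS}, and the polyharmonic case was studied in \cite{GMM}. Ghergu, Liu, Miyamoto and Moroz \cite[Theorem 1.1]{GLMM} then proved that for $M=\R^N$, $\alpha,\beta\in(0,N)$ and $p,q>0$, a positive solution exists if and only if
\begin{equation}\label{range}
p>\frac{\beta}{N-\alpha},\qquad p+q>\frac{N+\beta}{N-\alpha},\qquad
\begin{cases}
q>\frac{\beta}{N-\alpha}&\text{if }\alpha+\beta>N,\\
q\ge1&\text{if }\alpha+\beta=N,\\
q>1-\frac{N-\alpha-\beta}{N}p&\text{if }\alpha+\beta<N.
\end{cases}
\end{equation}
Their proof depends on pointwise lower bounds for the kernels, which fail on a general manifold.

On manifolds, sharp results are known for $q=0$. Then \eqref{eqC} is the Lane--Emden inequality $u\ge I_\gamma u^p$ of order $\gamma=\alpha+\beta$. For $\gamma=2$ and $p>1$, Grigor'yan and Sun \cite{GS} found the optimal pointwise volume bound that excludes solutions. Under volume doubling and two-sided kernel estimates, existence is equivalent to
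\begin{equation}\label{LE}
\int_1^\infty\frac{r^{\gamma p-1}}{V(r)^{p-1}}\,dr<\infty ,
\end{equation}
by Grigor'yan, Sun and Verbitsky \cite{GSV} for $\gamma=2$ and by Gu, Huang and Sun \cite{GHS} for $\gamma<2$. Biharmonic inequalities were treated under Green function and volume assumptions in \cite{SZ}. It was conjectured in \cite{GSV} that for $\gamma=2$ condition \eqref{LE} is necessary on every complete manifold. Integral tests free of geometric assumptions have been obtained recently: see Gu, Hao, Huang and Sun \cite{GHHS1,GHHS2} for the second order inequality and the Lane--Emden system on graphs, Qin and Sun \cite{QS} for second order problems on manifolds, and Cheng \cite{Cheng} for the necessity of \eqref{LE} when $\gamma<2$, on both manifolds and graphs.

We obtain such a test for \eqref{eqC}, for all orders $\alpha,\beta>0$ and all $p>0$, $q\in\R$. For $n\ge0$ put
$$
R_n=2^n,\quad V_n=V(R_n),\quad
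a_n=\frac{R_n^{\beta+\alpha q}}{V_n^{q}},\quad
b_n=\frac{R_n^{\alpha p}}{V_n^{p-1}},\quad
S_n(s)=\sum_{i=0}^n\frac{R_i^{\alpha s}}{V_i^{s-1}} .
$$
If $p+q>1$, exactly one of the following five cases occurs. We call the corresponding requirement the \emph{volume condition}.

\smallskip\noindent
(a) If $q>1$:
\begin{equation}\label{Va}
\sum_{n}\frac{R_n^\beta}{V_n}\,S_n(p)\,S_n(q)<\infty .
\end{equation}
(b) If $q\le1$ and $\beta(p-1)<\alpha q$:
\begin{equation}\label{Vb}
\sum_n\frac{R_n^{\beta+\alpha(p+q)}}{V_n^{p+q-1}}<\infty .
\end{equation}
(c) If $q<1$ and $\beta(p-1)>\alpha q$:
\begin{equation}\label{Vc}
\sum_n\frac{R_n^{m(\alpha+\beta)}}{V_n^{m-1}}<\infty,\qquad\text{where } m:=\frac p{1-q}>1 .
\end{equation}
(d) If $q=1$ and $\beta(p-1)>\alpha$:
\begin{equation}\label{Vd}
\sup_n\frac{R_n^{\alpha+\beta}}{V_n}<\infty .
\end{equation}
(e) If $q\le1$ and $\beta(p-1)=\alpha q$: there are positive nondecreasing sequences $(\Phi_n)$, $(\Psi_n)$ and a constant $C$ such that
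\begin{equation}\label{Ve}
\sum_{i=0}^n a_i\Psi_i\Phi_i^q\le C\Phi_n,\qquad \sum_{i=0}^n b_i\Phi_i^p\le C\Psi_n\qquad\text{for all }n\ge0 .
\end{equation}
Since $p+q>1$, we have $q>0$ in cases (b) and (e), and $p>1$ in cases (c), (d) and (e).

\begin{theorem}\label{t1}
Let $\alpha,\beta,p>0$ and $q\in\R$, and suppose that \eqref{eqC} has a positive solution on the complete manifold $M$.
\begin{enumerate}
\item[(i)] If $p+q>1$, then the volume condition holds.
\item[(ii)] If $p+q=1$, then the spectrum of $-\Delta$ lies in $[1,\infty)$. In particular, $V(r+1)\ge2V(r)$ for all $r>0$.
\item[(iii)] If $p+q<1$, then $M$ is stochastically incomplete. In particular, $\int_1^\infty\frac{r\,dr}{\log(2+V(r))}<\infty$.
\end{enumerate}
\end{theorem}

For the converse we assume volume doubling and a Gaussian upper bound on the heat kernel $h_t$:
\begin{equation}\label{H}
\mu(B(x,2r))\le C\mu(B(x,r)),\qquad
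h_t(x,y)\le\frac{C\,e^{-c\,d(x,y)^2/t}}{\mu(B(x,\sqrt t))},
\end{equation}
for all $x,y\in M$ and $r,t>0$. Both hold if the Ricci curvature is nonnegative, by the Bishop--Gromov inequality and the estimates of Li and Yau \cite{LY}.

\begin{theorem}\label{t2}
Let $\alpha,\beta,p>0$ and $q\in\R$, and let $M$ satisfy \eqref{H}. Then \eqref{eqC} has a positive solution if and only if $p+q>1$ and the volume condition holds.
\end{theorem}

In particular, the nonexistence part of \cite[Theorem 1.1]{GLMM} is a consequence of an upper bound on the volume of balls about a single point.

\begin{corollary}\label{c1}
Let $N>0$ be a real number, $\alpha,\beta\in(0,N)$, $p>0$ and $q\in\R$. Assume that $V(r)\le Cr^N$ for $r\ge1$. Then \eqref{range} is necessary for the existence of a positive solution of \eqref{eqC}. If moreover \eqref{H} holds and $V(r)\ge cr^N$ for $r\ge1$, then \eqref{range} is also sufficient.
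\end{corollary}

Theorem \ref{t1} is the combination of Propositions \ref{n1}--\ref{ne}. Volume doubling implies polynomial growth, so this also gives the necessity in Theorem \ref{t2}. The sufficiency is contained in Propositions \ref{ea}--\ref{eneg}. For $q=0$ the volume condition is equivalent to \eqref{LE}. We make no claim of novelty for this special case when $\gamma\le2$, while for $\gamma>2$ it appears to be new.

Our main tool is Lemma \ref{key}. It shows that along a Brownian path observed at dyadic scales, Riesz potentials obey the same lower bounds as on Euclidean annuli, with $1/V_n$ replaced by a random quantity whose geometric mean is at least $c/V_n$. The general idea of proving a one-dimensional estimate along random paths and then averaging also underlies the flow decomposition of \cite{GHHS1}. We use different paths, which let us handle two potentials of arbitrary orders at once.

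\begin{remark}
If $p+q>1$, $\beta(p-1)<\alpha q$ and $\beta(q-1)<\alpha p$, the volume condition is equivalent to \eqref{Vb} also for $q>1$, see Proposition \ref{eb}. In this region the bound
$$
V(r)\le Cr^{\alpha+\frac{\alpha+\beta}{p+q-1}}(\log r)^{\frac1{p+q-1}}\qquad(r\ge2)
$$
excludes solutions on every complete manifold. Under \eqref{H}, the opposite bound with any larger power of the logarithm yields a solution. Only on the segment (e) do we not reduce the criterion to an explicit series or supremum. There \eqref{Vb} is necessary for existence, and $\sum_n(a_n+b_n)<\infty$ implies \eqref{Ve}.
\end{remark}

\begin{remark}
Theorem \ref{t2} fails without an assumption such as \eqref{H}. Let $\alpha=\beta=2$ and let $M$ have a cylindrical end. Positive superharmonic functions are bounded away from zero on that end. This applies to the Green function and to the right hand side of \eqref{eqC}, and forces $I_2u^p\equiv\infty$. So there is no solution, however fast the other ends grow.
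\end{remark}

\section{Preliminaries}

The letters $c,C$ denote positive constants. They are never random and do not depend on the indices $i,j,n$. For the basic properties of $P_t$ we refer to \cite{Gbook}.

The geometry of $M$ enters the proof of Theorem \ref{t1}(i) only through the next lemma. It is a form of the classical energy estimate behind the volume test for stochastic completeness, cf.~\cite[Chapters 11 and 12]{Gbook}.

\begin{lemma}\label{exit}
For all $r,h,t>0$ and every integer $k\ge1$,
$$
\int_{B(r)}\big(1-P_t\one_{B(r+h)}\big)\,d\mu\le C_k\Big(\frac t{h^2}\Big)^{k/2}V(r+h).
$$
\end{lemma}

\begin{proof}
The function $w=1-P_t\one_{B(r+h)}$ solves the heat equation, takes values in $[0,1]$, and tends to zero in $L^2(B(r+h))$ as $t\to0$. For a compactly supported Lipschitz function $\chi$,
\begin{equation}\label{energy}
\frac d{dt}\int w^2\chi^2=-2\int\chi^2|\nabla w|^2-4\int w\chi\,\nabla w\cdot\nabla\chi\le2\int w^2|\nabla\chi|^2 .
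\end{equation}
Let $J_l(t)=\int_{B(r+lh/k)}w^2$. Closed balls are compact, so we may take for $\chi$ a piecewise linear function of $d(o,\cdot)$. This gives $J_l(t)\le2(k/h)^2\int_0^tJ_{l+1}(s)\,ds$ for $0\le l<k$. Since $J_k\le V(r+h)$, we get $J_0(t)\le(2k^2t/h^2)^kV(r+h)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $j\ge1$ we introduce the commuting symmetric operators
$$
A_j=4^{-j}\int_{4^j}^{2\cdot4^j}P_t\,dt,\qquad Q_j=4^{-j}\int_{4^j}^{4^{j+1}}P_t\,dt .
$$
On nonnegative functions, for $0\le i<j$ and $\gamma>0$,
\begin{equation}\label{AQ}
A_j\cdots A_{i+1}\le Q_j,\quad A_j^2\le Q_j,\quad A_j\cdots A_{i+1}Q_j\le Q_j+4Q_{j+1},\quad\sum_{l\ge1}R_l^\gamma Q_l\le C_\gamma I_\gamma .
\end{equation}
Indeed, each of the three products equals $\int P_t\,\omega(t)\,dt$ for some $0\le\omega\le4^{-j}$. The function $\omega$ is supported in $[4^j,4^{j+1}]$ in the first two cases and in $[4^j,4^{j+2}]$ in the third. The last inequality follows from the definition of $I_\gamma$.

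\begin{lemma}\label{seq}
{\rm(i)} If $s>1$ and $0<F_0\le F_1\le\cdots$ are real numbers, then
$$\sum_{j\ge1}(F_j-F_{j-1})F_j^{-s}\le \frac{F_0^{1-s}}{s-1}.$$

{\rm(ii)} Let $s,\delta>0$ and $0<\omega_i\le C2^{-\delta(j-i)}\omega_j$ for $0\le i\le j$. Then for all $x_j\ge0$,
$$
\sum_n\omega_n\Big(\sum_{j\ge n}x_j\Big)^s\le C\sum_n\omega_nx_n^s .
$$
\end{lemma}

\begin{proof}
For (i), compare the sum with $\int_{F_0}^\infty t^{-s}dt$. Part (ii) is a discrete Hardy inequality. It follows from
$(\sum_{j\ge n}x_j)^s\le C\sup_{j\ge n}2^{\delta(j-n)/2}x_j^s$ on replacing the supremum by a sum and changing the order of summation.
\end{proof}

For a random variable $\xi>0$ with integrable logarithm, let $\GM[\xi]=\exp\E\log\xi$ be its geometric mean. It is monotone and multiplicative, and
\begin{equation}\label{GM}
\GM[\xi]\le\E\xi,\qquad \GM[\xi+\xi']\ge\GM[\xi]+\GM[\xi'] .
\end{equation}
The first inequality is Jensen's. The second follows by applying the first to $\xi/(\xi+\xi')$ and $\xi'/(\xi+\xi')$.

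Finally, given a positive solution $u$ we always write
$$
g=u^p,\qquad v=I_\beta g,\qquad f=vu^q,\qquad\text{so that}\quad u\ge I_\alpha f .
$$
The heat kernel is positive and continuous, so on each compact set $K$ we have $I_\gamma\phi\ge c_{K,\gamma}\int_K\phi\,d\mu$. Hence $f,g\in L^1_{loc}(M)$, the functions $f,g,v$ are positive and finite a.e., and $I_\alpha f$ and $v$ are bounded away from zero on compact sets. By \eqref{AQ}, the functions $A_jf$, $Q_jf$, $A_jg$, $Q_jg$ are also positive and finite a.e.

\section{Pathwise averaging principle}\label{s3}

Let $u$ be a positive solution. Choose a set $E\subset B(1/2)$ of positive measure on which $f,g\ge c$ and $v\le C$, and set
$$
\pi_0=\one_E/\mu(E),\qquad\pi_j=A_j\pi_{j-1}\quad(j\ge1).
$$
Let $(X_j)_{j\ge0}$ be the Markov chain in which $X_0$ has density $\pi_0$ and the step from $X_{j-1}$ to $X_j$ has transition operator $A_j$. Any missing mass is sent to an absorbing state $\partial$, at which all functions are taken to vanish. Then $X_j$ has density $\pi_j\le1/\mu(E)$ on $M$, so an inequality valid a.e.~holds almost surely at $X_j$. By the symmetry of the operators, for $\phi,\psi\ge0$ and $i<j$,
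\begin{equation}\label{back}
\E\Big[\frac{\phi}{\pi_i}(X_i)\,\psi(X_j)\Big]\le\int\psi\,A_j\cdots A_{i+1}\phi\,d\mu .
\end{equation}

Let $f_j,g_j\ge0$ be any measurable functions with $\sum_{j\ge0}f_j\le f$ and $\sum_{j\ge0}g_j\le g$. We define the random variables
$$
\rho_j=\pi_j(X_j),\qquad F_j=\sum_{i=0}^j\frac{f_i}{\pi_i}(X_i),\qquad G_j=\sum_{i=0}^j\frac{g_i}{\pi_i}(X_i).
$$
Here $\rho_j$ plays the role of $1/V_j$, and $F_j$ that of $\int_{B(R_j)}f$. Let $\eps_0=1$. For $j\ge1$ let $\eps_j$ be the largest number in $[0,1]$ such that
\begin{equation}\label{eps}
Q_jf(X_j)\ge\eps_j\max\{\rho_jF_j,\,f(X_j)\},\qquad
Q_jg(X_j)\ge\eps_j\max\{\rho_jG_j,\,g(X_j)\}.
\end{equation}
Note that $\eps_j$ is a function of $X_0,\dots,X_j$. Given $D,L>0$, put
$$
Z_j=\eps_j^L\rho_j,\qquad Y_n=\max_{0\le j\le n}2^{-D(n-j)}Z_j .
$$
Then $2^{-Dn}\le\mu(E)Y_n\le1$, so $\log Y_n$ is a bounded random variable.

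\begin{lemma}[Pathwise averaging principle]\label{key}
For all $D,L>0$ there exists $c>0$ such that
$$
\GM[Y_n]\ge\frac c{V_n}\qquad\text{for all }n\ge0 .
$$
\end{lemma}

\begin{proof}
Fix $n$, and let $D'=D+2L$ and $Y_n'=\max_{0\le j\le n}2^{-D'(n-j)}\rho_j$.

\smallskip\noindent
\emph{Step 1: $\GM[Y_n']\ge c/V_n$.}
Let $d_j=2^{(n+j)/2-3}$ and $r_j=\frac12+d_1+\dots+d_j$. Then $r_n\le R_n$ and $2\cdot4^j/d_j^2=128\cdot2^{-(n-j)}$. Lemma \ref{exit} gives, for $1\le j\le n$,
$$
\int_{B(r_{j-1})}\big(1-A_j\one_{B(r_j)}\big)\,d\mu\le C_k2^{-k(n-j)/2}V_n .
$$
Let $s>0$. On the event $\{V_nY_n'\le s\}$ one of two things happens. Either $X_n\in B(r_n)$ and $\pi_n(X_n)\le s/V_n$, which has probability at most $s$. Or, since $X_0\in B(r_0)$, there is $j\in\{1,\dots,n\}$ such that
$$
X_{j-1}\in B(r_{j-1}),\qquad X_j\notin B(r_j),\qquad\pi_{j-1}(X_{j-1})\le2^{D'(n-j+1)}s/V_n ,
$$
where $X_j=\partial$ is allowed. Fixing $k>2D'$, we obtain
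$$
\Prob(V_nY_n'\le s)\le s+\sum_{j=1}^n\frac{2^{D'(n-j+1)}s}{V_n}\int_{B(r_{j-1})}\big(1-A_j\one_{B(r_j)}\big)\,d\mu\le Cs .
$$
Therefore $-\E\log(V_nY_n')\le\int_0^\infty\Prob(V_nY_n'\le e^{-t})\,dt\le C$.

\smallskip\noindent
\emph{Step 2: a lower bound for $\eps_j$.}
For $j\ge1$ consider the ratios
$$
\xi_j=\frac{\rho_jF_{j-1}}{Q_jf(X_j)},\qquad
\xi_j'=\frac{f(X_j)}{A_jf(X_{j-1})},\qquad
\xi_j''=\frac{A_jf(X_{j-1})}{\rho_{j-1}}\cdot\frac{\rho_j}{Q_jf(X_j)},
$$
all set to zero if $X_j=\partial$. The Markov property gives $\E\xi_j'\le1$. From \eqref{back} with $\psi=\pi_j/Q_jf$, and from \eqref{AQ},
$$
\E\xi_j\le\sum_{i<j}\int\frac{\pi_j}{Q_jf}\,Q_jf_i\,d\mu\le1,\qquad
\E\xi_j''\le\int\frac{\pi_j}{Q_jf}\,A_j^2f\,d\mu\le1 .
$$
Let $K_j$ be the sum of $1$, these three ratios, and the three analogous ratios for $g$. Then $\E K_j\le7$. If $X_j\ne\partial$, we have
$$
\frac{\max\{\rho_jF_j,f(X_j)\}}{Q_jf(X_j)}\le\frac{\rho_jF_{j-1}+f(X_j)}{Q_jf(X_j)}=\xi_j+\xi_j'\xi_j''\,\frac{\rho_{j-1}}{\rho_j},
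$$
and likewise for $g$. Hence
\begin{equation}\label{epslow}
\eps_j^{-1}\le K_j^2\Big(1+\frac{\rho_{j-1}}{\rho_j}\Big).
\end{equation}

\smallskip\noindent
\emph{Step 3: conclusion.}
Let $K=1+\sum_{j=1}^n2^{-(n-j)}K_j$, so that $\GM[K]\le\E K\le15$. Let $j$ be a random index at which the maximum defining $Y_n'$ is attained. If $j\ge1$, then $\rho_j>0$ and $\rho_{j-1}\le2^{D'}\rho_j$ by maximality, so \eqref{epslow} yields $\eps_j\ge cK^{-2}4^{-(n-j)}$. This bound is trivial if $j=0$. Consequently,
$$
Y_n\ge2^{-D(n-j)}\eps_j^L\rho_j\ge cK^{-2L}Y_n' .
$$
Taking geometric means and using Step 1 proves the lemma.
\end{proof}

Let $\tau(n)$ be the largest $j\in\{0,\dots,n\}$ at which $2^{Dj}Z_j$ is maximal. Then $\tau(n)\in\{\tau(n-1),n\}$, so $\tau$ is nondecreasing. Moreover,
\begin{equation}\label{tau}
R_n^tY_n^s\le2^{-(n-\tau(n))}R_{\tau(n)}^tZ_{\tau(n)}^s\qquad\text{whenever }s>0\text{ and }Ds\ge t+1 .
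\end{equation}
This allows us to replace $Z_n$ by $1/V_n$ in series.

\begin{corollary}\label{transfer}
Let $k\ge1$, $s_1,\dots,s_k>0$, $t_1,\dots,t_k\ge0$ and $L>0$. Then
$$
\sum\prod_{l=1}^k\frac{R_{n_l}^{t_l}}{V_{n_l}^{s_l}}\le C\,\E\sum\prod_{l=1}^kR_{n_l}^{t_l}Z_{n_l}^{s_l},
$$
where both sums run over all $n_1,\dots,n_k\ge0$ with $n_2,\dots,n_k\le n_1$.
\end{corollary}

\begin{proof}
Choose $D$ so that $Ds_l\ge t_l+1$ for all $l$. By Lemma \ref{key}, \eqref{GM} and \eqref{tau},
$$
\prod_l\frac{R_{n_l}^{t_l}}{V_{n_l}^{s_l}}\le C\,\GM\Big[\prod_lR_{n_l}^{t_l}Y_{n_l}^{s_l}\Big]\le C\,\E\prod_l2^{-(n_l-\tau(n_l))}R_{\tau(n_l)}^{t_l}Z_{\tau(n_l)}^{s_l}.
$$
Sum these inequalities and, on each path, group the terms according to the values $j_l=\tau(n_l)$. These satisfy $j_2,\dots,j_k\le j_1$, and each such tuple receives a total weight of at most $2^k$.
\end{proof}

\section{Nonexistence}\label{none}

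Throughout this section $u$ is a positive solution of \eqref{eqC}, and we keep the notation of Section \ref{s3}. We begin with the two cases in which $p+q\le1$.

\begin{proposition}\label{n1}
If $p+q<1$, then $M$ is stochastically incomplete and $\int_1^\infty\frac{r\,dr}{\log(2+V(r))}<\infty$.
\end{proposition}

\begin{proof}
By Grigor'yan's theorem \cite[Theorem 11.8]{Gbook}, a complete manifold on which the integral diverges is stochastically complete. So it is enough to prove the first assertion.

Suppose that $M$ is stochastically complete. Then the diffusion $(W_t)$ with generator $\Delta$ and initial density $\pi_0$ has continuous paths in $M$ for all $t\ge0$. Since
$\int_0^\infty t^{\beta/2-1}\E g(W_t)\,dt=\Gamma(\beta/2)\int\pi_0v\,d\mu<\infty$, we have
\begin{equation}\label{late}
\liminf_{T\to\infty}\int_T^{T+4}\E\,u(W_t)^p\,dt=0 .
\end{equation}
Let $s_k$, $k\ge0$, be uniformly distributed on $[2^{-k},2^{1-k}]$, independent of each other and of $W$. For $T>0$ put $t_k=T+s_0+\dots+s_k\le T+4$. The Markov property and the definition of $I_\gamma$ give
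$$
\E\,\frac{f(W_{t_{k+1}})}{u(W_{t_k})}\le C2^{k\alpha/2},\qquad
\E\,\frac{g(W_{t_{k+2}})}{v(W_{t_{k+1}})}\le C2^{k\beta/2}.
$$
By Markov's inequality and a union bound, there is $C_1$ independent of $T$ such that, with probability at least $3/4$, the product of these two ratios is at most $e^{C_1(k+1)}$ for all $k\ge0$. In terms of $x_k=-\log u(W_{t_k})$, this says that
$$
px_{k+2}+qx_{k+1}\ge x_k-C_1(k+1).
$$
Choose $\lambda>1$ with $p\lambda^2+q\lambda<1$. Then choose $\Lambda>0$ with $\Lambda\lambda^k(1-p\lambda^2-q\lambda)\ge C_1(k+1)$ for all $k$. On the same event, $y_k=x_k-\Lambda\lambda^k$ satisfies
$$
py_{k+2}+qy_{k+1}\ge y_k\qquad(k\ge0).
$$
The densities of $t_0$ and $t_1$ are at most $1$. By \eqref{late} we can therefore fix $T$ so that $y_0,y_1>0$ with probability at least $3/4$.

Consider a path lying in both events. If $q\le0$, then $y_k>0$ for all $k$ by induction. If $q>0$, then $y_k>0$ implies that $y_{k+1}>0$ or $y_{k+2}>0$. In either case infinitely many $y_k$ are positive, whence $\inf_ku(W_{t_k})=0$. But almost surely $u(W_{t_k})\ge I_\alpha f(W_{t_k})$ for all $k$, and $I_\alpha f$ is bounded away from zero on the compact set $\{W_t:0\le t\le T+4\}$. This is a contradiction.
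\end{proof}

The next proof rests on a logarithmic inequality going back to Donsker and Varadhan \cite{DV}.

\begin{proposition}\label{n2}
If $p+q=1$, then $\int|\nabla\varphi|^2\ge\int\varphi^2$ for all $\varphi\in C_c^\infty(M)$, and $V(r+1)\ge2V(r)$ for all $r>0$.
\end{proposition}

\begin{proof}
Let $\int\varphi^2=1$ and $\lambda=\int|\nabla\varphi|^2>0$, and write $\ell(\phi)=\int\varphi^2\log\phi\,d\mu$. Since $u,v$ are locally bounded away from zero and $f,g\in L^1_{loc}$, the logarithms of all four functions are locally integrable.

Let $\phi\ge0$ be bounded with compact support, $\delta>0$ and $w=P_t\phi+\delta$. Then
$$
\frac d{dt}\ell(w)=\int\big(\varphi^2|\nabla\log w|^2-2\varphi\nabla\varphi\cdot\nabla\log w\big)\ge-\lambda .
$$
So $\ell(P_t\phi+\delta)\ge\ell(\phi+\delta)-\lambda t$, and by monotone convergence this extends to $\phi=f$. As $P_tf$ is locally bounded away from zero, letting $\delta\to0$ gives $\ell(P_tf)\ge\ell(f)-\lambda t$. By $u\ge I_\alpha f$ and Jensen's inequality,
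$$
1\ge\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}\int\varphi^2\,\frac{P_tf}u\,d\mu\,dt\ge\lambda^{-\alpha/2}e^{\ell(f)-\ell(u)} .
$$
In the same way, $1\ge\lambda^{-\beta/2}e^{\ell(g)-\ell(v)}$. Since $fg=uv$, multiplying the two inequalities yields $\lambda\ge1$. By approximation we may take $\varphi=\min\{1,(r+1-d(o,\cdot))_+\}$, which gives $V(r)\le V(r+1)-V(r)$.
\end{proof}

For the rest of the section we assume that $p+q>1$. For $j\ge1$ put
$$
u_j=c_1R_j^\alpha Q_jf,\qquad v_j=c_1R_j^\beta Q_jg .
$$
By \eqref{AQ} we can fix $c_1>0$ so that $\sum_ju_j\le u/2$ and $\sum_jv_j\le v/2$. We always take $f_0=g_0=c_0\pi_0$, with $c_0>0$ so small that $f_0\le f/2$ and $g_0\le g/2$. Thus $F_0=G_0=c_0$. The functions $f_j,g_j$ with $j\ge1$ are chosen in each proof so that their sums are at most $f/2$ and $g/2$ respectively. Those that are not specified are zero. For any such choice, \eqref{eps} gives
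\begin{equation}\label{main}
u\ge u_j\ge cR_j^\alpha\eps_j\max\{\rho_jF_j,\,vu^q\},\qquad
v\ge v_j\ge cR_j^\beta\eps_j\max\{\rho_jG_j,\,u^p\}.
\end{equation}
Here and in the computations below, $j\ge1$ and the functions are evaluated at $X_j\ne\partial$. The resulting inequalities involving $Z_j$ remain true when $X_j=\partial$, because then $Z_j=0$. The parameter $L$ is taken large enough, depending on $p$ and $q$, to absorb the powers of $\eps_j\le1$ that occur.

\begin{proposition}\label{nb}
If $p+q>1$, then \eqref{Vb} holds.
\end{proposition}

\begin{proof}
Take $f_j=v_ju^q$. By \eqref{main},
$$
F_j-F_{j-1}=\frac{v_ju^q}{\rho_j}\ge\frac{cR_j^\beta\eps_ju^{p+q}}{\rho_j}\ge cR_j^{\beta+\alpha(p+q)}Z_j^{p+q-1}F_j^{p+q}.
$$
Lemma \ref{seq}(i) shows that $\sum_jR_j^{\beta+\alpha(p+q)}Z_j^{p+q-1}\le C$ almost surely. Now apply Corollary \ref{transfer} with $k=1$.
\end{proof}

\begin{proposition}\label{na}
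If $q>1$, then \eqref{Va} holds.
\end{proposition}

\begin{proof}
Take $f_j=vu_j^q$, and if $p>1$ take also $g_j=u_j^p$. These are admissible because $\sum_ju_j^s\le(u/2)^s\le u^s/2$ for $s\ge1$. By \eqref{main},
$$
F_i-F_{i-1}\ge c\,v(X_i)R_i^{\alpha q}Z_i^{q-1}F_i^q\qquad(i\ge1).
$$
Lemma \ref{seq}(i) and the bound $v(X_0)\le C$ give $\sum_{i\ge0}v(X_i)R_i^{\alpha q}Z_i^{q-1}\le C$ almost surely. On the other hand, the Markov property and the last two inequalities in \eqref{AQ} give
$$
\E\Big[\sum_{n\ge\max\{i,1\}}v_n(X_n)\,\Big|\,X_0,\dots,X_i\Big]\le Cv(X_i).
$$
Since $Z_i$ depends only on $X_0,\dots,X_i$, it follows that
\begin{equation}\label{double}
\E\sum_{n\ge1}v_n(X_n)\sum_{i=0}^nR_i^{\alpha q}Z_i^{q-1}<\infty .
\end{equation}

If $p>1$, then \eqref{main} yields
\begin{equation}\label{dG}
G_j-G_{j-1}\ge cR_j^{\alpha p}Z_j^{p-1}F_j^p .
\end{equation}
As $F_j\ge c_0$ and $G_0=c_0$, we deduce that
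$$
v_n(X_n)\ge cR_n^\beta Z_nG_n\ge cR_n^\beta Z_n\sum_{j=0}^nR_j^{\alpha p}Z_j^{p-1}.
$$
Insert this into \eqref{double} and apply Corollary \ref{transfer} with $k=3$. The missing term $n=0$ is a constant, so we obtain \eqref{Va}.

If $p\le1$, we use instead $v_n(X_n)\ge cR_n^\beta\eps_nu(X_n)^p\ge cR_n^{\beta+\alpha p}Z_n^p$. Corollary \ref{transfer} with $k=2$ gives $\sum_nR_n^{\beta+\alpha p}V_n^{-p}S_n(q)<\infty$. Since $V_n$ is nondecreasing,
\begin{equation}\label{Ssmall}
S_n(s)\le CR_n^{\alpha s}V_n^{1-s}\qquad\text{for }0<s\le1,
\end{equation}
and \eqref{Va} follows.
\end{proof}

\begin{proposition}\label{nd}
If $q=1$, then \eqref{Vd} holds.
\end{proposition}

\begin{proof}
By \eqref{main}, $u\ge cR_j^\alpha\eps_jvu$ and $v\ge cR_j^\beta\eps_j\rho_j$. Hence $R_j^{\alpha+\beta}Z_j\le C$ for all $j$. With $D=\alpha+\beta$ this gives $R_n^{\alpha+\beta}Y_n\le C$, and Lemma \ref{key} applies.
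\end{proof}

When $q<1$, we can split $g$ in such a way that the powers of $u$ cancel.

\begin{proposition}\label{nc}
If $q<1<p+q$, then \eqref{Vc} holds.
\end{proposition}

\begin{proof}
Take $g_j=(u_j/u)^mu^p$, which is admissible because $m>1$. Since $m(q-1)+p=0$, \eqref{main} gives
$$
g_j\ge c\,(R_j^\alpha\eps_jv)^m\ge c\,\big(R_j^{\alpha+\beta}\eps_j^2\rho_jG_j\big)^m .
$$
Thus $G_j-G_{j-1}\ge cR_j^{m(\alpha+\beta)}Z_j^{m-1}G_j^m$. We conclude by Lemma \ref{seq}(i) and Corollary \ref{transfer}.
\end{proof}

In case (e) we have to keep track of $F_j$ and $G_j$ together.

\begin{proposition}\label{ne}
If $0<q\le1<p$, then \eqref{Ve} holds for some positive nondecreasing sequences $(\Phi_n)$, $(\Psi_n)$.
\end{proposition}

\begin{proof}
Take $f_j=v_ju^q$ and $g_j=u_j^p$. Then \eqref{dG} holds, and \eqref{main} also gives
\begin{equation}\label{dF}
F_j-F_{j-1}\ge cR_j^{\beta+\alpha q}Z_j^qG_jF_j^q .
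\end{equation}
Set $F_{-1}=G_{-1}=0$. Since $F_0,G_0,Z_0$ are positive constants, \eqref{dG} and \eqref{dF} hold for $j=0$ too, after decreasing $c$. Define $\widetilde F_{-1}=0$ and
$$
\widetilde F_n=F_j-2^{-(n-j)-1}(F_j-F_{j-1}),\qquad\text{where }j=\tau(n),
$$
and define $\widetilde G_n$ in the same way. Then
$$
\tfrac12F_j\le\widetilde F_n\le F_j,\qquad\widetilde F_n-\widetilde F_{n-1}\ge2^{-(n-j)-1}(F_j-F_{j-1}).
$$
The last inequality is an identity if $\tau(n)=\tau(n-1)$, and it follows from $\widetilde F_{n-1}\le F_{n-1}$ if $\tau(n)=n$. For large $D$, we deduce from \eqref{dF}, \eqref{dG} and \eqref{tau} that
\begin{equation}\label{tilde}
\widetilde F_n\ge\widetilde F_{n-1}+cR_n^{\beta+\alpha q}Y_n^q\widetilde G_n\widetilde F_n^q,\qquad
\widetilde G_n\ge\widetilde G_{n-1}+cR_n^{\alpha p}Y_n^{p-1}\widetilde F_n^p .
\end{equation}
Multiplying these inequalities shows that $\widetilde F_n\le C/Y_n$, and then the first one gives $\widetilde G_n\le C/Y_n$. So $\log\widetilde F_n$ and $\log\widetilde G_n$ are bounded random variables for each $n\ge0$. Put $\Phi_n=\GM[\widetilde F_n]$, $\Psi_n=\GM[\widetilde G_n]$ and $\Phi_{-1}=\Psi_{-1}=0$. By \eqref{tilde}, \eqref{GM} and Lemma \ref{key},
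$$
\Phi_n\ge\Phi_{n-1}+ca_n\Psi_n\Phi_n^q,\qquad\Psi_n\ge\Psi_{n-1}+cb_n\Phi_n^p .
$$
Summation gives \eqref{Ve}.
\end{proof}

\section{Existence}\label{ex}

In Lemma \ref{radial} and Propositions \ref{ea}--\ref{eneg} we assume \eqref{H} and $p+q>1$. We write
$$
\kappa=\frac{\alpha+\beta}{p+q-1},\qquad\text{so that}\qquad(\alpha+\kappa)-p\kappa=\frac{\alpha q-\beta(p-1)}{p+q-1}.
$$
A ball of radius $r$ centred at distance $2r$ from $o$ lies in $B(4r)\setminus B(r)$, and by doubling its measure is at least $cV(r)$. Thus $V(4r)\ge(1+c)V(r)$, and there is $\delta>0$ such that
\begin{equation}\label{RD}
V_i\le C2^{-\delta(j-i)}V_j\qquad(i\le j).
\end{equation}
Let $\Omega_0=B(1)$ and $\Omega_n=B(R_n)\setminus B(R_{n-1})$. We identify a sequence $\phi=(\phi_n)_{n\ge0}$ with the function equal to $\phi_n$ on $\Omega_n$. From now on $u_n$ and $v_n$ denote terms of such sequences.

\begin{lemma}\label{radial}
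For every $\gamma>0$ and every nonnegative sequence $\phi$ we have $I_\gamma\phi\le CT_\gamma\phi$, where
$$
(T_\gamma\phi)_n:=\sum_{j\ge n}\frac{R_j^\gamma}{V_j}\sum_{i=0}^jV_i\phi_i .
$$
\end{lemma}

\begin{proof}
Let $x\in\Omega_n$, and for $l\in\mathbb Z$ let $\bar\phi_l$ be the mean of $\phi$ over $B(x,2^l)$. Splitting $M$ into dyadic annuli about $x$ and using \eqref{H}, we find $P_t\phi(x)\le C\sum_{k\ge0}2^{-k}\bar\phi_{l+k}$ for $4^l\le t\le4^{l+1}$. Hence
$$
I_\gamma\phi(x)\le C\sum_{l\in\mathbb Z}2^{l\gamma}\bar\phi_l .
$$
If $l\le n-2$, then $B(x,2^l)$ meets only those $\Omega_i$ with $|i-n|\le1$. These values of $l$ contribute at most $CR_n^\gamma\max_{|i-n|\le1}\phi_i$. By doubling, this is bounded by a multiple of the term $j=n+1$ of $(T_\gamma\phi)_n$. If $l\ge n-1$, then $B(x,2^l)$ is contained in $B(R_{l+2})$ and has comparable measure. So $\bar\phi_l\le CV_{l+2}^{-1}\sum_{i\le l+2}V_i\phi_i$, and the lemma follows.
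\end{proof}

It is therefore enough to find sequences $u,v$ of positive real numbers such that
\begin{equation}\label{goal}
T_\beta(u^p)\le Cv,\qquad T_\alpha(vu^q)\le Cu .
\end{equation}
Indeed, then $I_\alpha((I_\beta u^p)u^q)\le Cu$, and a small multiple of $u$ solves \eqref{eqC} because $p+q>1$. As in \cite{GLMM,GSV}, the first candidate is modelled on the kernel of $I_\alpha$.

\begin{proposition}\label{ea}
If $q>0$ and \eqref{Va} holds, then \eqref{eqC} has a positive solution.
\end{proposition}

\begin{proof}
Let $u_n=\sum_{j\ge n}R_j^\alpha/V_j$ and $v=T_\beta(u^p)$, with values in $(0,\infty]$. For $s>0$, Lemma \ref{seq}(ii) and \eqref{RD} give
$$
\widehat S_n(s):=\sum_{i\le n}V_iu_i^s\le C\sum_{i\le n}V_i\Big(\sum_{j=i}^n\frac{R_j^\alpha}{V_j}\Big)^s+Cu_n^s\sum_{i\le n}V_i\le C\big(S_n(s)+V_nu_n^s\big).
$$
Changing the order of summation, we obtain
\begin{align*}
\sum_iV_iv_iu_i^q&=\sum_n\frac{R_n^\beta}{V_n}\widehat S_n(p)\widehat S_n(q)\\
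&\le C\sum_n\Big(\frac{R_n^\beta}{V_n}S_n(p)S_n(q)+R_n^\beta S_n(p)u_n^q+R_n^\beta S_n(q)u_n^p+R_n^\beta V_nu_n^{p+q}\Big).
\end{align*}
In each of the last three terms the weight is $R_n^\beta$ times a nondecreasing sequence. So Lemma \ref{seq}(ii) lets us replace $u_n$ by $R_n^\alpha/V_n$. Since $V_n(R_n^\alpha/V_n)^s\le S_n(s)$, each resulting series is dominated by \eqref{Va}. Thus $\sum_iV_iv_iu_i^q<\infty$. It follows that $u$ and $v$ are finite and that $T_\alpha(vu^q)\le Cu$.
\end{proof}

\begin{proposition}\label{eb}
If $\beta(p-1)<\alpha q$ and $\beta(q-1)<\alpha p$, then \eqref{Va} and \eqref{Vb} are equivalent. In particular, in case {\rm(b)} the volume condition implies that \eqref{eqC} has a positive solution.
\end{proposition}

\begin{proof}
Note that $q>0$. Keeping only the last terms of $S_n(p)$ and $S_n(q)$ shows that \eqref{Va} implies \eqref{Vb}.

Conversely, \eqref{Vb} says that $\sum_nw_n^{p+q-1}<\infty$, where $w_n=R_n^{\alpha+\kappa}/V_n$. The same then holds for $\bar w_n=\max_{i\le n}2^{-\eta(n-i)}w_i$, for any $\eta>0$. Let $s\in\{p,q\}$. By assumption $\alpha+\kappa-s\kappa>0$. Taking $\eta$ small, and using \eqref{Ssmall} if $s\le1$, we get
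$$
S_n(s)=\sum_{i\le n}R_i^{\alpha+\kappa-s\kappa}w_i^{s-1}\le CR_n^{\alpha+\kappa-s\kappa}
\begin{cases}\bar w_n^{s-1}&\text{if }s>1,\\ w_n^{s-1}&\text{if }s\le1.\end{cases}
$$
So the $n$-th term of \eqref{Va} is at most $Cw_n^\theta\bar w_n^{p+q-1-\theta}$, where $\theta=\min\{p,1\}+\min\{q,1\}-1>0$. Since $w_n\le\bar w_n$, the series converges.
\end{proof}

In the remaining cases we allow solutions that decay more slowly than the kernel.

\begin{proposition}\label{ee}
If $0<q\le1$ and \eqref{Ve} holds for some positive nondecreasing sequences, then \eqref{eqC} has a positive solution.
\end{proposition}

\begin{proof}
Put $x_n=R_n^\alpha\Phi_n/V_n$ and $y_n=R_n^\beta\Psi_n/V_n$. Then \eqref{Ve} reads
\begin{equation}\label{xy}
\sum_{i\le n}V_iy_ix_i^q\le CV_nR_n^{-\alpha}x_n,\qquad\sum_{i\le n}V_ix_i^p\le CV_nR_n^{-\beta}y_n .
\end{equation}
The terms $i=n$ give $R_n^\alpha y_n\le Cx_n^{1-q}$ and $R_n^\beta x_n^p\le Cy_n$. Hence $x_n\le CR_n^{-\kappa}$ and $y_n\le CR_n^{-\alpha}$. Let $\delta'=\min\{\delta,\beta,\alpha q\}$, and fix $0<\eta<\min\{\kappa,\delta'/2,\delta'/p\}$. The sequences
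$$
u_n=\sup_{j\ge n}2^{\eta(j-n)}x_j,\qquad v_n=\sup_{j\ge n}2^{\eta(j-n)}y_j
$$
are finite, with $u_{n+1}\le2^{-\eta}u_n$ and $v_{n+1}\le2^{-\eta}v_n$. Moreover,
\begin{equation}\label{local}
R_n^\alpha v_n\le\sup_{j\ge n}R_j^\alpha y_j\le Cu_n^{1-q},\qquad
R_n^\beta u_n^p\le\sup_{j\ge n}R_j^\beta x_j^p\le Cv_n .
\end{equation}

We claim that \eqref{xy} holds with $u,v$ in place of $x,y$. Fix $n$. Let $x_j'=x_j$ and $y_j'=y_j$ for $j<n$, and let $x_n'=u_n$ and $y_n'=v_n$. For $i\le n$ we have
$$
u_i=\max_{i\le l\le n}2^{\eta(l-i)}x_l',\qquad v_i=\max_{i\le j\le n}2^{\eta(j-i)}y_j' .
$$
The sequences $V_jR_j^{-\alpha}x_j'$ and $V_jR_j^{-\beta}y_j'$ are nondecreasing. Since $0<q\le1$, it follows that for $j,l\le J\le n$,
$$
V_jy_j'\le2^{-\beta(J-j)}V_Jy_J',\qquad V_l(x_l')^q=V_l^{1-q}(V_lx_l')^q\le2^{-\alpha q(J-l)}V_J(x_J')^q .
$$
Let $i\le j,l\le n$ and $J=\max\{j,l\}$. We use the first inequality if $J=l$ and the second if $J=j$. Together with \eqref{RD}, this gives
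$$
V_i\,y_j'(x_l')^q\le C2^{-\delta'(J-i)}V_Jy_J'(x_J')^q .
$$
Therefore
$$
V_iv_iu_i^q\le C\sum_{J=i}^n2^{-(\delta'-2\eta)(J-i)}V_Jy_J'(x_J')^q,\qquad
V_iu_i^p\le C\sum_{J=i}^n2^{-(\delta-p\eta)(J-i)}V_J(x_J')^p ,
$$
where the second bound uses only \eqref{RD}. Sum over $i\le n$, and estimate the terms $J<n$ by \eqref{xy} and the term $J=n$ by \eqref{local}. This proves the claim.

Consequently $T_\alpha(vu^q)_n\le C\sum_{j\ge n}u_j\le Cu_n$ and $T_\beta(u^p)_n\le C\sum_{j\ge n}v_j\le Cv_n$, which is \eqref{goal}.
\end{proof}

\begin{proposition}\label{ecd}
In case {\rm(c)} with $q>0$, and in case {\rm(d)}, the volume condition implies that \eqref{eqC} has a positive solution.
\end{proposition}

\begin{proof}
By Proposition \ref{ee} it suffices to verify \eqref{Ve}. We take $\Psi_n=1$.

In case (d) we have $a_n\le C$ and, since $p>1$, $b_n\le CR_n^{\alpha-\beta(p-1)}$. So $\Phi_n=R_n^\sigma$ satisfies \eqref{Ve} whenever $0<p\sigma<\beta(p-1)-\alpha$.

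In case (c) let $\Phi_n=(\sum_{i\le n}a_i)^{1/(1-q)}$. Then $\sum_{i\le n}a_i\Phi_i^q\le\Phi_n$. Put $w_n=R_n^{p\kappa}/V_n$, so that \eqref{Vc} reads $\sum_nw_n^{m-1}<\infty$. We have
$$
a_n=R_n^\sigma w_n^q,\qquad b_n=R_n^{-m\sigma}w_n^{p-1},\qquad\text{where }\sigma=\frac{(1-q)(\beta(p-1)-\alpha q)}{p+q-1}>0 .
$$
Since $(p-1)+qm=m-1$, the inequalities of H\"older and Young give
$$
b_n\Phi_n^p=w_n^{p-1}\Big(\sum_{i\le n}2^{-\sigma(n-i)}w_i^q\Big)^m\le C\sum_{i\le n}2^{-\sigma(n-i)}\big(w_n^{m-1}+w_i^{m-1}\big).
$$
Hence $\sum_nb_n\Phi_n^p<\infty$, as required.
\end{proof}

\begin{proposition}\label{eneg}
If $q\le0$ and \eqref{Vc} holds, then \eqref{eqC} has a positive solution.
\end{proposition}

\begin{proof}
Let $z_n=R_n^{\alpha+\beta}/V_n$, so that \eqref{Vc} reads $\sum_nV_nz_n^m<\infty$. Fix $0<\eta<\delta/p$ and put
$$
u_n=\sup_{j\ge n}2^{\eta(j-n)}z_j^{1/(1-q)},\qquad v_n=\sum_{j\ge n}\frac{R_j^\beta}{V_j}.
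$$
By \eqref{RD}, $\sum_nV_nu_n^p\le C\sum_nV_nz_n^m<\infty$. So $u$ is finite and $T_\beta(u^p)\le Cv$. Next,
$$
R_n^\alpha v_n=\sum_{j\ge n}2^{-\alpha(j-n)}z_j\le Cu_n^{1-q},\qquad
\sum_{i\le n}V_iv_i\le C\sum_{j<n}R_j^\beta+CV_nv_n\le CV_nv_n .
$$
Since $u_{n+1}\le2^{-\eta}u_n$ and $q\le0$, we obtain $\sum_{i\le n}V_iv_iu_i^q\le CV_nv_nu_n^q\le CV_nR_n^{-\alpha}u_n$. Hence $T_\alpha(vu^q)_n\le C\sum_{j\ge n}u_j\le Cu_n$.
\end{proof}

This completes the proof of Theorem \ref{t2}.

\begin{proof}[Proof of Corollary \ref{c1}]
If $p+q\le1$, then \eqref{range} fails, and there is no solution by Theorem \ref{t1}(ii) and (iii). If $p+q>1$, then \eqref{range} is equivalent to
\begin{equation}\label{range2}
\begin{cases}
N>\alpha+\max\{\beta/p,\,\beta/q,\,\kappa\}&\text{if }q>1,\\
N>\alpha+\kappa\ \text{ and }\ N\ge p\kappa&\text{if }q=1,\\
N>\alpha+\kappa\ \text{ and }\ N>p\kappa&\text{if }q<1.
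\end{cases}
\end{equation}

Suppose that a solution exists and $V_n\le CR_n^N$. Proposition \ref{nb} gives $N>\alpha+\kappa$. Propositions \ref{nd} and \ref{nc} give the conditions involving $p\kappa$. If $q>1$, then \eqref{Va} implies $\sum_nR_n^{\beta+\alpha s}V_n^{-s}<\infty$ for $s=p$ and $s=q$, so that $N>\alpha+\beta/s$. This proves \eqref{range2}.

Conversely, let $V_n$ be comparable to $R_n^N$, and assume \eqref{H} and \eqref{range2}. In cases (b), (c) and (d) the volume condition is immediate. In case (a) it follows from $\beta<N$ and the bound $S_n(s)\le C(n+1)\max\{1,R_n^{N-s(N-\alpha)}\}$. In case (e) we have $\alpha+\kappa=\alpha+\beta/q=\alpha p/(p-1)$, so $a_n$ and $b_n$ are summable and \eqref{Ve} holds with $\Phi_n=\Psi_n=1$. Theorem \ref{t2} then provides a solution.
\end{proof}

\end{document}
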